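\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\mb}{m_\beta}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\plus}{+\underline{1}}

\title[A Kac model with a $1/r^2$ tail]{A short proof of phase transition for a
one-dimensional Kac model with a $1/r^2$ tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cassandro, Merola and Vares on the Ising chain whose
interaction is a Kac potential with a $\la/r^2$ tail. Contours are replaced by a renormalization
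of Fortuin--Kasteleyn clusters, started from a free energy estimate on a single interval. The
argument reaches the optimal threshold $2\la\beta\mb^2=1$.
\end{abstract}

\maketitle

\section{Introduction}

This note is about an Ising ferromagnet on $\Z$ in which two spins at distance $r$ are coupled
with strength $\ga$ up to $r=(2\ga)^{-1}$, and with strength $\la/r^2$ beyond. Here $\la>0$ is
fixed and $\ga$ is small. For $\beta>1$ the Kac part alone creates very long intervals with
magnetization close to one of the mean field values $\pm\mb$, but no long range order \cite{COP}.
Cassandro, Merola and Vares \cite{CMV} proved that the tail orders these intervals once
$\la\beta\mb^2$ exceeds an absolute constant $\bar b$, for which they allow any value above $7$.
Their proof is a Peierls argument. It adapts the multiscale contours of \cite{FS,CFMP} to coarse
grained spins, and relies on the contour counting of \cite{CFMP} and on the decay of constrained
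minimizers of the Kac functional \cite{P}.

The classical results on $1/r^2$ chains are the existence of a transition \cite{FS,NS}, the jump
of the order parameter \cite{AN,ACCN}, and the exact threshold when the nearest neighbor coupling
is large \cite{IN}. Duminil-Copin, Garban and Tassion \cite{DGT} obtained them again by a brief
renormalization of clusters. A recent preprint of Bhattacharya \cite{B} determines the exact size
of the jump. These works do not address the Kac limit.

We prove the theorems of \cite{CMV} without contours. If $2\la\beta\mb^2>1$ and $\ga$ is small,
then:

\smallskip
\noindent a) there is more than one Gibbs measure;

\noindent b) the spontaneous magnetization is close to $\mb$;

\noindent c) under boundary conditions of plus type, the block magnetizations near the origin are
close to $\mb$, with the exponential bounds of \cite{CMV}.
\smallskip

\noindent The constant cannot be improved. This answers the question, raised in \cite{CMV}, of
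whether $\bar b$ can be lowered to $1/2$.

The proof has three steps. An isolated interval, somewhat longer than the Kac range, is
typically in a single phase, and therefore contains a Fortuin--Kasteleyn (FK) cluster of density
nearly $\mb$. The tail joins such clusters, scale after scale, until they reach the boundary.
Finally, once the local field is known to be positive, a bounded number of iterations of the map
$m\mapsto\tanh\beta m$ brings the block magnetizations close to $\mb$.

The renormalization in the second step is that of \cite{DGT}, which we prove again in the form
needed. There it is started by strong nearest neighbor bonds, and clusters in overlapping
intervals merge because their density exceeds $3/4$. Here the density may be small. Clusters merge
because, if they did not, the spins could have a magnetization well above $\mb$. The free energy
estimate is the one of Lebowitz and Penrose \cite{LP}. Cutting a profile where it is nearly at
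equilibrium, and iterating the mean field map, are familiar devices for Kac models \cite{COP,P}.
Concentration around the mean field equation is in the spirit of \cite{Ch}. A large FK cluster is
also extracted from the concentration of the magnetization in \cite{B}, by a fourth moment
computation.

\section{The model}

Let $R=(2\ga)^{-1}$ be an integer, and set
\[
J(0)=0,\qquad J(r)=\ga\ \text{ for }1\le|r|\le R,\qquad J(r)=\la/r^2\ \text{ for }|r|>R .
\]
The Kac part of $J$ has total weight $1$, and the tail has total weight at most $4\la\ga$. For
$W\subset\Z$ finite and $\tau\in[-1,1]^{W^c}$, let $\mu_W(\cdot|\tau)$ be the probability on
$\{-1,1\}^W$ proportional to $e^{-\beta H_W(\si|\tau)}$, where
\[
H_W(\si|\tau)=-\frac12\sum_{i,j\in W}J(i-j)\si_i\si_j-\sum_{i\in W,\,j\notin W}J(i-j)\si_i\tau_j .
\]
Under this measure $\si$ is always extended by $\tau$ outside $W$. We write
\[
M_I=\frac1{|I|}\sum_{i\in I}\si_i,\qquad h_i=\sum_{j\in\Z}J(i-j)\si_j
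\]
for the magnetization of a set $I$ and the local field at $i$. Let $\mu^+_{\beta,\ga}$ be the
infinite volume state with boundary condition $\plus$, and $\beta_c(\ga,\la)$ the infimum of the
$\beta$ with more than one Gibbs measure. Throughout, $\beta>1$ and $\mb$ is the positive root of
$m=\tanh\beta m$. For $b>0$, $\tilde\beta(b)$ is the solution of $\beta\mb^2=b$.

\begin{thm}\label{thm:main}
Let $\bar b>1/2$ and $\la>0$.

\noindent a) For all sufficiently small $\ga$ there is a phase transition, and
$\beta_c(\ga,\la)\le\tilde\beta(\bar b/\la)$.

\noindent b) If $2\la\beta\mb^2>1$, then $\lim_{\ga\to0}\mu^+_{\beta,\ga}(\si_0)=\mb$.
\end{thm}

In section \ref{sec:cg} we state the finite volume theorem from which this one follows. Section
\ref{sec:proof} reduces it to two propositions. The first is proved in section \ref{sec:fk} by
means of clusters. Section \ref{sec:basic} proves the second, together with the free energy
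estimates needed for the first. Two computations are left to the appendices. The outside results
used in the proof are the FKG and Azuma--Hoeffding inequalities and the elementary properties of
the FK representation listed in section \ref{sec:fk}.

\section{Coarse graining}\label{sec:cg}

The scales of \cite{CMV} are integers
\[
\ell_-\sim\frac{\ga^{-1}}{\ln\ga^{-1}},\qquad \ell_+\sim\frac{\ga^{-3/2}}{(\ln\ga^{-1})^3},
\]
with $\ell_+$ a multiple of $\ell_-$. The $\ell_\pm$-blocks are the sets
$C_x^\pm=[x,x+\ell_\pm)\cap\Z$ with $x\in\ell_\pm\Z$, and we put $m(y)=M_{C^-_y}$. Given an
accuracy $\psi>0$, set $\eta(x)=\pm1$ if $|m(y)\mp\mb|<\psi$ for every $C_y^-\subset C_x^+$, and
$\eta(x)=0$ otherwise.

\begin{defin}
$\cS^+$ is the set of spin configurations with $\eta(x)=1$ for all $x\in\ell_+\Z$.
\end{defin}

Let $S(m)=-\frac{1+m}2\ln\frac{1+m}2-\frac{1-m}2\ln\frac{1-m}2$. Let $f(m)$ be
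$-m^2/2-S(m)/\beta$ minus its minimum, which is attained at $\pm\mb$, and let
$J^0=\mathbf 1_{[-1/2,1/2]}$. A \emph{profile} is a measurable function $u:\R\to[-1,1]$. Its free
energy in an interval $W\subset\R$ is
\[
F_W(u)=\int_Wf(u)+\frac14\iint_{x\in W\text{ or }y\in W}J^0(x-y)\,(u(x)-u(y))^2\,dx\,dy ,
\]
and $F=F_\R$. The cost of an interface is
\[
\tilde J=\inf\{F(u):\ u=-\mb\text{ near }-\infty,\ u=\mb\text{ near }+\infty\}.
\]
This is the constant $\tilde J$ of \cite{CMV}, written with integrals instead of Riemann sums. It
is finite, and it is positive by \eqref{eq:barrier} below.

\begin{thm}\label{thm:1}
Assume that
\begin{equation}\label{eq:hyp}
0<\psi\le\mb^2/32,\qquad 2\la\beta(\mb-\psi)^2>1 .
\end{equation}
There are $c_\beta>0$ and $\ga_0(\beta,\la,\psi)>0$ such that, for $\ga<\ga_0$, for every finite
interval $\La\supset C_0^+$ made of $\ell_+$-blocks, and for every $\bar\si\in\cS^+$,
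\begin{align}
\mu_\La(\eta(0)\ne1\,|\,\bar\si)&\le e^{-c_\beta\psi^2\ell_-},\label{eq:a}\\
\mu_\La(\eta(0)=-1\,|\,\bar\si)&\le e^{-\frac54\beta\tilde J/\ga}.\label{eq:b}
\end{align}
Both bounds also hold for $\bar\si=\plus$ if $C_0^+$ is at distance at least $\ell_+$ from
$\La^c$.
\end{thm}

\noindent{\bf Remark.} This contains Theorem 3.2 of \cite{CMV}. There $\psi=\mb^2/N$ with $N$
large, the exponents are of the weaker forms $c\,\psi^3\ell_-$ and $\beta\tilde J/\ga$, and for
$\bar\si=\plus$ the interval $\La$ is centered with $|\La|\ge e^{2/\ga}$. Condition
\eqref{eq:hyp} holds for all $N\ge32$ if $\la\beta\mb^2>0.54$, and for all large $N$ if
$\la\beta\mb^2>1/2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $2\la\beta\mb^2>1$, every small $\psi$ satisfies \eqref{eq:hyp}. Let $\La\uparrow\Z$ in
\eqref{eq:a} with $\bar\si=\plus$. By translation invariance
$\mu^+_{\beta,\ga}(\si_0)=\mu^+_{\beta,\ga}(M_{C_0^+})$, so
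$\limsup_{\ga\to0}|\mu^+_{\beta,\ga}(\si_0)-\mb|\le\psi$. This gives b). By b), the plus and
minus states differ at $\beta=\tilde\beta(\bar b/\la)$ for small $\ga$, which gives a).
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

\noindent{\bf Notation.} From now on \eqref{eq:hyp} holds and $\ga$ is sufficiently small. The
positive constants $c,C$ and the terms $o(1)$, which vanish as $\ga\to0$, are uniform in $\La$, in
the boundary conditions and in the position of the sets considered. We fix a multiple
$L\sim\ga^{-5/4}$ of $2\ell_-$. Thus $\ga L\to\infty$ and $2L<\ell_+\le|\La|$. We set
\[
\bar m=\mb-\psi,\qquad \zeta=e^{-\frac23\beta\tilde J/\ga}.
\]

\subsection{A reference boundary condition}
Let $\nu=\mu_\La(\cdot|\bar m)$ be the measure whose boundary condition is the constant $\bar m$.
Consider the events
\[
\cN_x^-=\{M_{[x-L,x)}\le0\},\qquad \cN_x^+=\{M_{[x,x+L)}\le0\}.
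\]

\begin{prop}\label{prop:sign}
For every $x\in\Z$, $\ \nu(\cN_x^\pm)\le C\zeta$ and $\nu(\cN_x^-\cap\cN_x^+)\le C\zeta^2$.
\end{prop}

\begin{prop}\label{prop:field}
For every $x\in\La$,
$\ \nu\big(\{h_x\le\mb/4\}\setminus(\cN_x^-\cup\cN_x^+)\big)\le e^{-c/\ga}$.
\end{prop}

These are proved in sections \ref{sec:fk} and \ref{sec:basic}. They are transferred to the
measure $\mu=\mu_\La(\cdot|\bar\si)$, with $\bar\si\in\cS^+$ or $\bar\si=\plus$, as follows.

\begin{lemma}\label{lem:compare}
$\mu(E)\le e^{8\beta\ell_-}\nu(E)$ for every decreasing event $E\subset\{-1,1\}^\La$.
\end{lemma}

\begin{proof}
Let $\tau$ be $\bar\si$ averaged over each $\ell_-$-block, and let
$g(j)=\sum_{i\in\La}J(i-j)\si_i$. Since $J$ is nonincreasing on $r\ge1$, the total variation of
$g$ on each side of $\La$ is at most $\sum_{r\ge1}J(r)\le1$. Since $\bar\si-\tau$ has zero sum on
each block,
\[
|H_\La(\si|\bar\si)-H_\La(\si|\tau)|=\Big|\sum_{j\notin\La}g(j)(\bar\si_j-\tau_j)\Big|\le4\ell_- .
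\]
Hence $\mu(E)\le e^{8\beta\ell_-}\mu_\La(E|\tau)$. Finally $\tau\ge\bar m$, so
$\mu_\La(E|\tau)\le\nu(E)$ by the FKG inequality \cite{FKG}.
\end{proof}

\subsection{Proof of \eqref{eq:b}}
If $\eta(0)=-1$, the decreasing event $\cN_L^-\cap\cN_L^+$ occurs, and this event involves only
spins in $C_0^+$. Therefore
$\mu(\eta(0)=-1)\le Ce^{8\beta\ell_-}\zeta^2\le e^{-\frac54\beta\tilde J/\ga}$. \qed

\subsection{Proof of \eqref{eq:a}}
The field $h_y$ changes by $O(\ga\ell_-)=o(1)$ if $y$ is moved by at most $\ell_-$, or if the
spins of any family of $\ell_-$-blocks are replaced by their block averages. In particular the
contribution of $\bar\si$ to $h_y$ is at least that of $\bar m$, up to $o(1)$. The two
propositions and Lemma \ref{lem:compare} then give, for $y\in\La$,
\begin{equation}\label{eq:pos}
\mu(h_y\le\mb/5)\le e^{8\beta\ell_-}\nu(h_y\le\mb/4)\le e^{-c/\ga}.
\end{equation}

By strict concavity, the slope $(\tanh\beta h-\mb)/(h-\mb)$ is positive and strictly decreasing
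in $h\ge0$. It equals $1$ at $h=0$. So there is $\rho=\rho(\beta)<1$ with
\begin{equation}\label{eq:contr}
|\tanh\beta h-\mb|\le\rho\,|h-\mb|\qquad\text{for }h\ge\mb/5 .
\end{equation}
Put $t=(1-\rho)\psi/4$. Take a block $C_y^-\subset\La$, condition on the spins outside it, and
reveal its spins one at a time. The mean of $\si_i$ given all other spins is $\tanh\beta h_i$. Up
to $o(1)$, this equals $\tanh\beta h_y$ and depends neither on $i$ nor on the spins of the block.
The Azuma--Hoeffding inequality thus yields
\begin{equation}\label{eq:hoeff}
\mu\big(|m(y)-\tanh\beta h_y|>t\big)\le2e^{-t^2\ell_-/3}.
\end{equation}

Let $n=\lceil1/t\rceil$. Fewer than $\ga^{-1}$ blocks $C^-_y\subset\La$ lie within distance
$n/\ga$ of $C_0^+$. Outside an event of probability $e^{-t^2\ell_-/4}$, the events in
\eqref{eq:pos} and \eqref{eq:hoeff} fail for all of them. Assume that this is the case. Let $D_k$
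be the maximum of $|m(y)-\mb|$ over the blocks $C^-_y\subset\La$ within distance $k/\ga$ of
$C_0^+$. Up to $o(1)$, $h_y$ is a convex combination of the values $m(z)$ on the blocks that meet
$[y-R,y+R]$. Those outside $\La$ satisfy $|m(z)-\mb|<\psi$ when $\bar\si\in\cS^+$. When
$\bar\si=\plus$ there are no such blocks, because $\ga\ell_+\to\infty$. Hence, by
\eqref{eq:contr},
\[
D_k\le\rho\max(D_{k+1},\psi)+t+o(1)\le\max(D_{k+1},\psi)-2t,\qquad0\le k<n .
\]
Since $D_n\le2$, we get $D_0\le\max(2-2tn,\psi-2t)<\psi$, that is, $\eta(0)=1$. This proves
\eqref{eq:a} with $c_\beta=(1-\rho)^2/64$. \qed

\section{Proof of Proposition \ref{prop:sign}}\label{sec:fk}

For a finite interval $I\subset\Z$, let $\nu_I=\mu_{I\cap\La}(\cdot|\tau)$, where $\tau=\bar m$
on $I\setminus\La$ and $\tau=0$ outside $I$. Then $\nu_I\to\nu$ as $I\uparrow\Z$. We need two
facts about these measures, both proved in the next section.

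\begin{lemma}\label{lem:upper}
For each $\alpha>0$ there is $c>0$ such that $\nu_I(|M_A|\ge\mb+\alpha)\le e^{-c|A|}$ for all
intervals $A\subset I$ with $|A|\ge L$.
\end{lemma}

\begin{lemma}\label{lem:phase}
For each $\alpha>\psi$, $\ \nu_B\big(\big||M_B|-\mb\big|>\alpha\big)\le\zeta$ for all intervals
$B$ with $|B|=L$.
\end{lemma}

\subsection{Clusters}
Give a site the \emph{mass} $w_i=1$ if $i\in\La$, and $w_i=\bar m$ otherwise. Set $p_{ij}=1$ if
$i,j\notin\La$, and $p_{ij}=1-e^{-2\beta w_iw_jJ(i-j)}$ for the other pairs. The FK measure
$\phi_I$ gives to a set $\omega$ of open edges $\{i,j\}\subset I$ a probability proportional to
\[
2^{\#\{\text{clusters of }\omega\}}\prod_{\{i,j\}\in\omega}p_{ij}
\prod_{\{i,j\}\notin\omega}(1-p_{ij}).
\]
The sites of $I\setminus\La$, if there are any, lie in a single cluster, the \emph{boundary
cluster}. We use three properties. The first two are standard \cite{ES,G}.

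\smallskip
\noindent{\bf F.1} Give the sign $+$ to the boundary cluster and independent fair signs to the
other clusters. Let $\si_i$ be $w_i$ times the sign of the cluster of $i$. Then $\si$ has law
$\nu_I$.

\smallskip
\noindent{\bf F.2} Let $B\subset I$ be an interval, and $E$ a decreasing event that depends on the
edges inside $B$. Given all other edges, $E$ has $\phi_I$-probability at most $\phi_B(E)$.

\smallskip
\noindent{\bf F.3} Let $X,Y\subset I$ be disjoint. Condition on all edges except those between $X$
and $Y$, and suppose that $X$ and $Y$ are each connected by the open ones. Then the probability
that no edge between $X$ and $Y$ is open is at most
$2\exp\big(-2\beta\sum_{i\in X,j\in Y}w_iw_jJ(i-j)\big)$.

\smallskip
\noindent For {\bf F.3}, note that opening any of these edges lowers the number of clusters by at
most one in total. With $q=\prod_{i\in X,j\in Y}(1-p_{ij})$, the probability is therefore at most
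$q/(q+(1-q)/2)\le2q$.

\subsection{Renormalization}
Choose $\mb-2\psi<\theta<\theta_0<\bar m$ with $\kappa:=2\la\beta\theta^2>1$. Note that
$\theta>\frac{15}{16}\mb$. Choose an integer $r_0$ with $8\sum_{r\ge r_0}(6/r)^\kappa\le1/20$.
Define
\[
n_k=2^kn_0,\qquad L_0=L,\qquad L_{k+1}=n_kL_k,\qquad\theta_{k+1}=\theta_k(1-r_0/n_k),
\]
where the integer $n_0>2r_0$ is so large that $\theta_k\ge\theta$ for all $k$. The numbers $r_0$
and $n_0$ do not depend on $\ga$.

A \emph{$k$-interval} is any interval of $L_k$ sites. A \emph{large cluster} in it is a cluster of
mass at least $\theta_kL_k$ formed by the open edges with both ends in it. The interval is
\emph{good} if it has a large cluster, and \emph{bad} otherwise. Being bad is a decreasing event.
Let $\pi_k$ be the supremum of $\phi_B(B\text{ is bad})$ over all $k$-intervals $B$.

\begin{lemma}\label{lem:start}
$\pi_0\le2\zeta$.
\end{lemma}

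\begin{proof}
Let $\alpha=\mb-\theta_0$, so that $\psi<\alpha<\mb^2/16$. Fix $\omega$ for which the $0$-interval
$B$ is bad, and let $\theta_0>a_1\ge a_2\ge\dots$ be the masses of its clusters divided by $L$. By
{\bf F.1} and a global flip, $|M_B|$ has the law of $|Z|$, where $Z=\sum\pm a_i$ with independent
fair signs. The set $T=\{z:||z|-\mb|\le\alpha\}$ consists of two intervals of length $2\alpha$ at
distance $2\theta_0$ from each other.

If $a_1\le\alpha$, the second moment of $Z$ is at most $\alpha$, so $Z\in T$ has probability at
most $\alpha/\theta_0^2<1/2$. If $a_1>\alpha$, changing the first sign moves $Z$ by
$2a_1\in(2\alpha,2\theta_0)$, so at most one of the two values is in $T$. In both cases
$M_B\notin T$ with conditional probability at least $1/2$. Now apply Lemma \ref{lem:phase}.
\end{proof}

Call an interval $A\subset I$ \emph{crowded} if the union of some two clusters of $\omega$,
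possibly equal, has mass at least $\frac54\mb|A|$ inside $A$. Given such an $\omega$, with
probability at least $1/8$ both clusters have the sign $+$ and the others contribute a nonnegative
amount to $M_A$. By Lemma \ref{lem:upper}, $\phi_I(A\text{ is crowded})\le8e^{-c|A|}$ when
$|A|\ge L$.

A $(k+1)$-interval is covered by $k$-intervals $B_1,\dots,B_{2n_k-1}$, its \emph{subintervals},
each shifted by $L_k/2$ from the previous one. Call it \emph{regular} if no $B_j\cup B_{j+1}$ is
crowded. Since $L_k\ge2^kL$ and $\ga L\to\infty$, for every $I$ containing it we have
\begin{equation}\label{eq:regular}
\phi_I(\text{it is not regular})\le16n_ke^{-cL_k}\le10^{-k}\zeta^2 .
\end{equation}
Disjoint large clusters of $B_j$ and $B_{j+1}$ would have total mass at least
$2\theta L_k>\frac54\mb|B_j\cup B_{j+1}|$. Hence:
\begin{equation}\label{eq:chain}
\text{in a regular interval, large clusters of consecutive subintervals intersect.}
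\end{equation}
With \eqref{eq:chain} available, the argument of \cite[Section 2.3]{DGT} applies.

\begin{lemma}\label{lem:renorm}
$\pi_k\le2\cdot10^{-k}\zeta$ for all $k\ge0$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{eq:rec}
\pi_{k+1}\le10^{-k}\zeta^2+2n_k^2\pi_k^2+\pi_k/20 .
\end{equation}
The lemma follows from this and Lemma \ref{lem:start} by induction, as soon as
$(8n_0^2+1)\zeta\le1/10$.

Let $I$ be a $(k+1)$-interval. In each good subinterval choose a large cluster, by a rule that
looks only at the edges inside it. By \eqref{eq:regular} and {\bf F.2}, the first two terms of
\eqref{eq:rec} bound the probability that $I$ is not regular or has two disjoint bad subintervals.
Suppose that neither happens, and that $I$ is bad.

Some subinterval is bad, since otherwise the chosen clusters would form, by \eqref{eq:chain}, a
connected set of mass at least $n_k\theta_kL_k$. If $B_j$ is the first bad one, the following
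event $E_j$ occurs: $B_j$ is bad, all $B_i$ with $i\ne j,j+1$ are good, and the clusters chosen in
consecutive ones among these intersect. On $E_j$, let $X$ and $Y$ be the unions of the chosen
clusters with $i<j$ and with $i>j+1$. Each is connected or empty. The set $X$ has mass at least
$\theta_kL_k$ in each of the $a=\lfloor j/2\rfloor$ disjoint intervals $B_{j-1},B_{j-3},\dots$
The same holds for $Y$ in the $n_k-1-a$ disjoint intervals $B_{j+2},B_{j+4},\dots$ Put
$r=\min(a,n_k-1-a)$. Since $I$ is bad, it has no connected set of mass
$(n_k-r_0)\theta_kL_k$ or more. So $r\ge r_0$, and no edge between $X$ and $Y$ is open.

The event $E_j$ and the sets $X,Y$ are determined by the edges inside the intervals $B_i$ with
$i\ne j+1$, and none of these edges joins $X$ to $Y$. We may therefore use {\bf F.3}. Sites in the
$s$-th interval of the first list and the $t$-th of the second are at a distance between $L_k/2>R$
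and $(s+t+1)L_k$. Comparing a sum with an integral,
\[
2\beta\sum_{x\in X,\,y\in Y}w_xw_yJ(x-y)\ge\kappa\sum_{s,t=1}^r\frac1{(s+t+1)^2}
\ge\kappa\ln\frac r6 .
\]
By {\bf F.2}, $\phi_I(E_j)\le\pi_k$. So the index $j$ contributes at most $2(6/r)^\kappa\pi_k$.
Each $r\ge r_0$ comes from at most four values of $j$, and the choice of $r_0$ gives
\eqref{eq:rec}.
\end{proof}

\subsection{Reaching the boundary}
\begin{proof}[Proof of Proposition \ref{prop:sign}]
Let $I_k=[x,x+L_k)$, fix $K\ge1$ with $\theta L_K>|\La|$, and take $I\supset[x-L_K,x+L_K)$. Let
$G^+$ be the event that all subintervals of $I_1,\dots,I_K$ are good. Let $G^-$ be the same event
for the mirror images $[x-L_k,x)$. By {\bf F.2} and Lemma \ref{lem:renorm}, given the edges not
inside $I_K$, the event $G^+$ fails with probability at most $\sum_k2n_k\pi_k\le5n_0\zeta$. The
same holds for $G^-$ on the other side. So both fail with probability at most $25n_0^2\zeta^2$.

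By \eqref{eq:regular}, $I_1,\dots,I_K$ are all regular except with probability $2\zeta^2$. Assume
that they are, and that $G^+$ occurs. For $k<K$, the interval $I_k$ is the first subinterval of
$I_{k+1}$. By \eqref{eq:chain}, every large cluster of $I_k$ is then contained in a large cluster
of $I_{k+1}$. A large cluster of $I_K$ has mass greater than $|\La|$, so it meets $\La^c$. It
follows that the boundary cluster has mass $g\ge\theta L$ inside $I_0$.

Given such an $\omega$, the variable $LM_{I_0}-g$ is symmetric. Hence $M_{I_0}\le0$ is no more
likely than $M_{I_0}\ge2\theta$, and the latter event has $\nu_I$-probability at most
$e^{-cL}\le\zeta^2$ by Lemma \ref{lem:upper}. Thus, outside an event of probability $3\zeta^2$ in
the coupling {\bf F.1}, $\cN_x^+$ implies that $G^+$ fails. The same is true of $\cN_x^-$ and
$G^-$. Both bounds follow for $\nu_I$, and we let $I\uparrow\Z$.
\end{proof}

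\section{Basic estimates}\label{sec:basic}

We draw the site $i$ as the segment $[\ga i,\ga(i+1))$, so that configurations become profiles. A
set of sites and the union of its segments are denoted by the same letter, and $|W|$ is always the
number of sites. Given an interval $W$ and a boundary condition $\tau$, split $W$ into cells of
$\ell_0=\lceil\ga^{-1/2}\rceil$ sites, the last one possibly shorter. Let $u_\si$ be the profile
equal to $\tau$ outside $W$ and to the average of $\si$ on each cell. Let $F^*$ be the infimum of
$F_W$ over all profiles equal to $\tau$ outside $W$. Trying the constant $\mb$ on $W$ shows that
$F^*\le1/2$.

\begin{lemma}\label{lem:LP}
For all $W$, $\tau$ and $a\ge0$,
\[
\mu_W\big(F_W(u_\si)\ge F^*+a\,\big|\,\tau\big)
\le\exp\big(-\beta a/\ga+C(|W|+\ell_0)\,\ga^{1/2}\ln\ga^{-1}\big).
\]
\end{lemma}

\noindent The proof is in appendix \ref{app:LP}. For $|W|\le2L$ the error in the exponent is
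$o(1/\ga)$.

A \emph{window} is a real interval of length $1/2$, the range of $J^0$. The next lemma is proved
in appendix \ref{app:window}.

\begin{lemma}\label{lem:window}
We have $f(m)\ge\frac1{16}\mb^2(|m|-\mb)^2$. Moreover, if $Q$ is a window and $s=\pm1$ is the sign
of the mean of a profile $u$ on $Q$, then
\[
\int_Qf(u)+\frac14\iint_{Q\times Q}(u(x)-u(y))^2\,dx\,dy\ \ge\ \frac{\mb^2}{32}\int_Q(u-s\mb)^2 .
\]
\end{lemma}

We record two consequences. First, let $v$ equal $\mb$ near $+\infty$ and have mean at most
$\mb/2$ on some window. By continuity its mean is exactly $\mb/2$ on some window, so
\begin{equation}\label{eq:barrier}
F(v)\ge J_*:=\mb^4/256,\qquad\text{and in particular}\quad\tilde J\ge J_* .
\end{equation}
Second, let $\delta=\ga^{1/10}$, and call a window $Q\subset W$ \emph{pure with sign $s$} if
$\int_Q|u-s\mb|\le\delta$. A window that is not pure carries free energy at least $c\delta^2$.
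Since $\delta^{-2}=o(\ga L)$,
\begin{equation}\label{eq:pure}
\text{if $F_W(u)\le C$, any family of disjoint windows in $W$ has $o(\ga L)$ impure members.}
\end{equation}
A \emph{boundary window} is a window outside $W$ and adjacent to it, on which $\tau=\bar m$. Its
sign is $+$ by definition.

\begin{lemma}\label{lem:cut}
Let $u=\tau$ outside $W$. Let $Q$ and $Q'$ be disjoint windows with signs $s$ and $s'$, with $Q$
on the left. Suppose that one of them is pure and the other is pure or a boundary window. Suppose
also that $s=s'$, or that $\tau$ vanishes on one side of $W$. Let $\hat u$ equal $s\mb$ on $Q$ and
to its left, $u$ between $Q$ and $Q'$, and $s'\mb$ on $Q'$ and to its right. If
$F(\hat u)\ge J_*$, then
\[
F_W(u)\ge F^*+\tfrac34F(\hat u)-4\delta .
\]
\end{lemma}

\begin{proof}
By reflection we may assume that $Q'$ is pure and that, if $s\ne s'$, $\tau$ vanishes to the right
of $W$. Let $u_1$ be obtained from $u$ by putting $s'\mb$ on $Q'$ and, if $Q$ is pure, $s\mb$ on
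$Q$. Each replacement lowers the integral of $f$ and changes the double integral term by at most
$2\delta$. So $F_W(u_1)\le F_W(u)+4\delta$.

Let $v$ be obtained from $u_1$ by putting $s\mb$ between $Q$ and $Q'$, and multiplying by $ss'$ on
$Q'$ and to its right. Then $v=\tau$ outside $W$, so $F_W(v)\ge F^*$. Points on opposite sides of
a window do not interact. Hence the parts to the left of $Q$ and to the right of $Q'$ contribute
equally to $F_W(u_1)$ and $F_W(v)$. If $Q$ is pure, this gives $F_W(u_1)-F_W(v)=F(\hat u)$, and we
are done.

If $Q$ is a boundary window, $u_1$ and $v$ equal $\mb-\psi$ on $Q$ instead of $\mb$. Expanding the
squares,
\[
F_W(u_1)-F_W(v)=F(\hat u)+\psi\iint_{x\in W,\,y\in Q}J^0(x-y)\,(\hat u(x)-\mb)\,dx\,dy .
\]
On this domain $J^0$ has integral $1/8$, and $J^0(x-y)(\hat u(x)-\mb)^2$ has integral at most
$2F(\hat u)$. By the Cauchy--Schwarz inequality the last term is at least
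$-\frac\psi2F(\hat u)^{1/2}$. This is at least $-\frac14F(\hat u)$, because
$\psi\le\frac12J_*^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $W=A\cap\La$, and condition on the spins outside $W$. Since $0<\bar m<\mb$, the inequality
$|M_A|\ge\mb+\alpha$ implies $\int_W(|u_\si|-\mb)_+\ge\alpha\ga|A|$. By Lemma \ref{lem:window} and
the Cauchy--Schwarz inequality, $F_W(u_\si)\ge\mb^2\alpha^2\ga|A|/16$. As $F^*\le1/2$ and
$\ga|A|\ge\ga L\to\infty$, Lemma \ref{lem:LP} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Let $W=B\cap\La$. If $W$ is empty then $M_B=\bar m$, and there is nothing to prove. Otherwise,
since $|\La|>L$, the boundary condition of $\nu_B$ vanishes on at least one side of $W$. By Lemma
\ref{lem:LP}, $F_W(u_\si)<F^*+0.7\tilde J$ except with probability $\zeta$. Assume this, and fill
$W$ with consecutive windows, leaving a remainder shorter than $1/2$. By \eqref{eq:pure}, the pure
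ones cover $W$ up to a length $o(\ga L)$.

These pure windows, and the boundary window if there is one, all have the same sign. Indeed, two
opposite signs would give $F(\hat u)\ge\tilde J$ in Lemma \ref{lem:cut}, and so
$F_W(u_\si)\ge F^*+\frac34\tilde J-4\delta$. If there is a boundary window, the common sign is
$+$, and $M_B$ is within $o(1)$ of $[\bar m,\mb]$. If there is none, $B\setminus\La$ has fewer
than $R$ sites, and $|M_B|=\mb+o(1)$. In both cases $||M_B|-\mb|\le\psi+o(1)\le\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Let $W=[x-L,x+L)\cap\La$, and condition on the spins outside $W$. By Lemma \ref{lem:LP},
$F_W(u_\si)<F^*+J_*/2$ except with probability $e^{-c/\ga}$. Assume this, and assume that
$h_x\le\mb/4$ while neither $\cN_x^-$ nor $\cN_x^+$ occurs. We derive a contradiction.

If $[x-L,x)\subset\La$, fill it with consecutive windows. The mean of $u_\si$ on it is at least
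$-o(1)$. So, by \eqref{eq:pure}, a fraction at least $1/2-o(1)$ of the windows are pure with sign
$+$. Let $Q$ be one of these at distance at least $1/2$ from $\ga x$. If instead
$[x-L,x)\not\subset\La$, let $Q$ be the boundary window on the left of $W$. Choose $Q'$ on the
right in the same way. Since $|\La|>2L$, they are not both boundary windows.

On $[\ga x-\frac12,\ga x+\frac12]$ we have $\hat u\le u_\si+\psi$, and $u_\si$ has mean
$h_x+o(1)$. So $\hat u$ has mean at most $\mb/2$ on one of the two halves of this interval. Then
$F(\hat u)\ge J_*$ by \eqref{eq:barrier}, and Lemma \ref{lem:cut} gives
$F_W(u_\si)\ge F^*+\frac34J_*-4\delta$, a contradiction.
\end{proof}

\section{Final comments}

The threshold in Theorem \ref{thm:main} is optimal. The proof of Lemma \ref{lem:upper} works for
any boundary condition and does not use \eqref{eq:hyp}. It therefore gives
$\limsup_{\ga\to0}\mu^+_{\beta,\ga}(\si_0)\le\mb$ for all $\beta>1$. By \cite{ACCN}, in the present
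normalization, either $\mu^+_{\beta,\ga}(\si_0)=0$ or
$2\la\beta\,\mu^+_{\beta,\ga}(\si_0)^2\ge1$. So if $2\la\beta\mb^2<1$ and $\ga$ is small, the
magnetization vanishes at $\beta$, and by monotonicity at all smaller values. The Gibbs measure is
then unique. Together with Theorem \ref{thm:main}, this gives
\[
\lim_{\ga\to0}\beta_c(\ga,\la)=\tilde\beta\Big(\frac1{2\la}\Big).
\]

The tail of the interaction does work at one place only, the proof of Lemma \ref{lem:renorm}.
There the condition $\kappa>1$ makes the weights $r^{-\kappa}$ of the possible positions of a
defect summable. By symmetry, Theorem \ref{thm:1} also holds with all signs reversed.

\appendix

\section{Proof of Lemma \ref{lem:LP}}\label{app:LP}

For a profile $v$ equal to $\tau$ outside $W$, let
\[
U(v)=-\frac12\iint_{x\in W\text{ or }y\in W}J^0(x-y)v(x)v(y)\,dx\,dy,\qquad
\Sigma(v)=\int_WS(v).
\]
Since $\int J^0=1$, expanding the square shows that $F_W=U-\Sigma/\beta$, up to a constant that
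does not depend on $v$. We make two observations.

(i) If $v$ is constant on the segment of each site, then
$|U(v)/\ga-H_W(v|\tau)|\le C\ga|W|$. Indeed, the couplings in the two expressions differ only at
distances $0$ and $R$ and in the tail.

(ii) Let $v'$ be obtained by averaging $v$ over the cells, or over the segments of the sites of
$W$. Then $U(v)-U(v')=-\frac12\int_W(v-v')\,J^0*(v+v')$. The convolution is $4$-Lipschitz, and
$v-v'$ has mean zero on each piece. So $|U(v)-U(v')|/\ga\le C\ga^{1/2}|W|$.

There are at most $(\ell_0+1)^{|W|/\ell_0+1}$ profiles of the form $u_\si$, and each such $u$
comes from at most $e^{\Sigma(u)/\ga}$ configurations. By (i) and (ii), for any set $E$ of
configurations,
\[
\ln\sum_{\si\in E}e^{-\beta H_W(\si|\tau)}
\le\frac1\ga\max_{\si\in E}\big(\Sigma(u_\si)-\beta U(u_\si)\big)
+C(|W|+\ell_0)\,\ga^{1/2}\ln\ga^{-1}.
\]
Conversely, given any $v$, let $v'$ be its average over the segments of the sites. The product
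measure with means $v'$ has mean energy $H_W(v'|\tau)$. Its entropy is $\Sigma(v')/\ga$, which is
at least $\Sigma(v)/\ga$ by concavity. Jensen's inequality for this measure, with (i) and (ii),
gives
\[
\ln\sum_\si e^{-\beta H_W(\si|\tau)}\ge\frac1\ga\big(\Sigma(v)-\beta U(v)\big)-C\ga^{1/2}|W| .
\]
Subtract the two bounds and optimize over $v$. \qed

\section{Proof of Lemma \ref{lem:window}}\label{app:window}

Let $g(t)=f(\sqrt t)$ and
$\varphi(t)=t^{-1/2}\operatorname{artanh}\sqrt t=\sum_{k\ge0}t^k/(2k+1)$. Then
$2g'=\varphi/\beta-1$ and $\varphi(\mb^2)=\beta$. Comparing coefficients gives
$\varphi'\ge\varphi/3$. Hence $g'(t)$ has the sign of $t-\mb^2$, and
\[
2|g'(t)|\ge1-e^{-|t-\mb^2|/3}\ge|t-\mb^2|/4 .
\]
Integrating, $f(m)\ge(m^2-\mb^2)^2/16\ge\mb^2(|m|-\mb)^2/16$.

Let $a$ be the mean of $u$ on $Q$. The double integral in the lemma equals $\int_Q(u-a)^2$. Also
\[
|u-s\mb|\le|u-a|+\big||a|-\mb\big|\le2|u-a|+\big||u|-\mb\big| .
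\]
Therefore $\frac1{32}\mb^2(u-s\mb)^2\le\frac14(u-a)^2+f(u)$, and we integrate over $Q$. \qed

\end{document}
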